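# A short proof of the classification of positively curved 10-manifolds with $T^3$-symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnan and Wiemeler proved that a closed, simply connected, positively curved 10-manifold with an effective isometric $T^3$-action is homotopy equivalent to $S^{10}$ or $\mathbb{C}P^5$. We give a short proof in which the only classification theorem for positively curved manifolds that we use is the four-dimensional one of Hsiang and Kleiner. A six-dimensional fixed-point component determines the homology up to degree three. A single dimension count in mod $p$ equivariant cohomology then determines the middle cohomology, torsion included.

## 1. Introduction

**Theorem** (Krishnan–Wiemeler [KW]). *Let $M$ be a closed, simply connected Riemannian 10-manifold of positive sectional curvature with an effective isometric action of $T=T^3$. Then $H^*(M;\mathbb Z)$ is isomorphic as a graded ring to $H^*(S^{10};\mathbb Z)$ or $H^*(\mathbb CP^5;\mathbb Z)$. In particular, $M$ is homotopy equivalent to $S^{10}$ or $\mathbb CP^5$.*

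**Previous results.** Grove and Searle [GS] obtained a diffeomorphism classification for $T^5$-actions, and Wilking [Wi] obtained the homotopy classification for $T^4$-actions. For $T^3$-actions, Amann and Kennard [AK, Theorem 5.1] showed that either $M$ is homeomorphic to $S^{10}$, or $\chi(M)=6$ and $M$ has the homology of $\mathbb CP^5$ up to degree three.

To my knowledge, the only proof of the full theorem is the one in [KW]. It starts from the Amann–Kennard theorem and has two branches, both of which use [GS].

- If a circle fixes a 6-manifold, it uses results of Fang and Rong [FR] on 6- and 7-manifolds, and the analysis of torus actions on a rational $S^2\times\mathbb HP^n$ in [KWW].
- Otherwise, it uses the classification of positively curved GKM$_3$ graphs [GW] and of $T^2$-actions on 4-manifolds [OR] to reconstruct the equivariant two-skeleton. It then computes the rational cohomology. A separate argument, using the classification of 8-manifolds in [FR], excludes torsion.

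**What is new.** The contribution of this paper is a proof that uses none of the results just listed, not even the Amann–Kennard theorem. It has two new steps.

1. Proposition 1 determines the middle cohomology mod $p$ by a dimension count. It needs no general-position hypothesis on the weights, so it applies in both branches. It replaces the graph classification, the two-skeleton, the rational computation and the torsion argument.
2. Lemma 6 is a direct computation with the weights at four fixed points. It replaces the results on 7-manifolds and on $S^2\times\mathbb HP^n$.

**Borrowed ideas.** Viewing involutions as a binary code is due to Wilking [Wi]. Computing $\chi(M)$ by covering $M^T$ with fixed-point components of involutions follows [De] and [AK]. Lemmas 3 and 4 are variants of [AK, Lemma 4.1] and [FR, Lemma 2.1]. The reduction that opens Lemma 6 also appears in [KW], and the last step of that lemma resembles a characteristic class argument in [NW]. Formula (1) is the basic relation of [GKM]. Proposition 1 rests on the classical principle that a free torus action spreads cohomology over many degrees (see [AP]). Its spherical case is close to [Wi, Theorem 4.1].

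## 2. Standard tools

Manifolds are smooth and closed. They are connected, except that a fixed-point set may have several components. We use the following results.

**(A) Synge and Berger** (see [Pe]). An orientable, even-dimensional, positively curved manifold is simply connected. An isometric torus action on an even-dimensional, positively curved manifold has a fixed point.

**(B) Frankel and Wilking** ([Fr], [Wi, Theorem 2.1]). Let $N_1,N_2$ be totally geodesic submanifolds of codimensions $k_1\le k_2$ in a positively curved manifold $P^n$.

- **(B1)** The inclusion $N_1\to P$ is $(n-2k_1+1)$-connected. It is $(n-2k_1+2)$-connected if $N_1$ is fixed pointwise by a circle of isometries of $P$.
- **(B2)** If $k_1+k_2\le n$, then $N_1\cap N_2$ is nonempty and totally geodesic, and its inclusion into $N_2$ is $(n-k_1-k_2)$-connected.

**(C) Periodicity** [Wi, Lemma 2.2]. Let $Q^{n-2}\to P^n$, with $n>4$, be an $(n-3)$-connected embedding of oriented manifolds. Multiplication by the Poincaré dual of $Q$, as a map $H^i(P;\mathbb Z)\to H^{i+2}(P;\mathbb Z)$, is surjective for $1\le i<n-3$ and injective for $1<i\le n-3$.

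**(D) Hsiang and Kleiner** [HK]. A simply connected, positively curved 4-manifold with a nontrivial isometric circle action has $b_2\le1$.

The remaining tools concern an arbitrary smooth $T$-manifold $X$.

**(E) Smith theory** [Br, Chapter III]. We have $\chi(X^T)=\chi(X)$, and hence $\chi(X^H)=\chi(X)$ for every closed subgroup $H\subset T$. If $C\subset T$ has prime order $p$, then $\dim H^*(X^C;\mathbb F_p)\le\dim H^*(X;\mathbb F_p)$.

**(F) Equivariant cohomology** ([AP], [tD, Chapter III]). Take coefficients in $\mathbb Z$ or $\mathbb F_p$, and put $H_T^*(X)=H^*(ET\times_TX)$. The Serre spectral sequence $H^*(BT)\otimes H^*(X)\Rightarrow H_T^*(X)$ is multiplicative. If $X$ is simply connected, it shows that every class in $H^2(X)$ extends to $H^2_T(X)$.

If $X$ is oriented, the Poincaré dual of an invariant oriented submanifold also extends equivariantly. In this case, integration over the fibre is an $H^*(BT)$-linear map $\int:H_T^*(X)\to H^*(BT)$. It lowers degrees by $\dim X$, and in degree $\dim X$ it is evaluation on $[X]$.

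**(G) Localization theorem** [tD, Section III.3]. Let $Y\subset X$ be the fixed-point set of a closed subgroup, and let $\Sigma\subset H^*(BT)$ be a multiplicative set of homogeneous elements. Suppose that for every isotropy group $G$ occurring in $X\setminus Y$, some element of $\Sigma$ restricts to zero in $H^*(BG)$. Then $\Sigma^{-1}H_T^*(X)\cong\Sigma^{-1}H_T^*(Y)$.

**(H) Localization formula** [AB]. Identify $H^2(BT;\mathbb Z)$ with the character lattice $\widehat T\cong\mathbb Z^3$. If $X^n$ is oriented, $X^T$ is finite and $w\in H^n_T(X;\mathbb Z)$, then
$$\langle w,[X]\rangle=\sum_{x\in X^T}\frac{w(x)}{\varepsilon(x)}.$$
Here $w(x)$ is the restriction of $w$ to $x$, and $\varepsilon(x)$ is, up to sign, the product of the weights at $x$.

In particular, suppose $T$ rotates a 2-sphere $L$ through a character $\alpha\ne0$, with fixed points $x,x'$. Then for $w\in H^2_T(L;\mathbb Z)$,
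$$w(x)-w(x')=\pm\langle w,[L]\rangle\,\alpha.\tag{1}$$
This also holds with coefficients in $\mathbb F_p$, because $H^2_T(L;\mathbb Z)\to H^2_T(L;\mathbb F_p)$ is onto.

## 3. The dimension count

This section uses no curvature. Its coefficients are $\mathbb F_p$, for an arbitrary prime $p$.

**Proposition 1.** *Let $T=T^3$ act smoothly on an oriented 10-manifold $X$. Let either $b=0$ and $I=\{0,5\}$, or $b=1$ and $I=\{0,1,\dots,5\}$. Assume:*

1. *$H^1(X)=H^3(X)=0$, $\dim H^2(X)=b$ and $\chi(X)=2+4b$.*
2. *There are classes $u_i\in H_T^{2i}(X)$, $i\in I$, whose images $\bar u_i\in H^{2i}(X)$ satisfy $\bar u_i\bar u_{5-i}\neq0$.*
3. *$H^{\mathrm{odd}}(X^C)=0$ for every subgroup $C\subset T$ of order $p$.*

*Then $H^5(X)=0$ and $\dim H^4(X)=\dim H^6(X)=b$.*

*Proof.* By Poincaré duality and the value of $\chi(X)$, there is an integer $a$ with
$$\dim H^4(X)=\dim H^6(X)=b+a,\qquad \dim H^5(X)=2a.$$
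We must show that $a=0$. Put $R=H^*(BT)=\mathbb F_p[t_1,t_2,t_3]$ and $\mathfrak m=(t_1,t_2,t_3)$. The Serre spectral sequence shows that $H_T^*(X)$ is a finitely generated $R$-module.

*Step 1: the $u_i$ generate $H_T^*(X)$ in large degrees.* The entry $\int u_iu_j$ is zero if $i+j<5$ and a nonzero constant if $i+j=5$. So the matrix $(\int u_iu_j)$ is invertible over $R$. Hence the $u_i$ span a free submodule $U$ of rank $|I|=\chi(X)$, and
$$H_T^*(X)=U\oplus W,$$
where the graded submodule $W$ is the orthogonal complement of $U$ under this pairing.

Let $\mathfrak p\ne\mathfrak m$ be a prime ideal of $R$. The space $H^2(BT)$ of linear forms is dual to $\{t\in T:t^p=1\}$. The linear forms in $\mathfrak p$ make up a proper subspace, so they all vanish on some subgroup $C$ of order $p$.

If $G$ is the isotropy group of a point outside $X^C$, then some character of $T$ is trivial on $G$ and nontrivial on $C$. Its class mod $p$ lies outside $\mathfrak p$ and restricts to zero in $H^*(BG)$. Apply (G) to the homogeneous elements outside $\mathfrak p$, and then localize at $\mathfrak p$. This gives
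$$H_T^*(X)_{\mathfrak p}\cong H_T^*(X^C)_{\mathfrak p}.$$
By assumption 3, the spectral sequence of $X^C$ degenerates. The right side is therefore free of rank $\chi(X^C)=\chi(X)$, which is the rank of $U$. So $W_{\mathfrak p}$ is torsion-free of rank zero, and thus vanishes.

It follows that the finitely generated module $W$ is supported only at $\mathfrak m$. It is therefore finite-dimensional over $\mathbb F_p$.

*Step 2: counting.* Consider the spectral sequence $R\otimes H^*(X)\Rightarrow H_T^*(X)$, whose row $q$ is $R\otimes H^q(X)$. Each $R\bar u_i$ consists of permanent cycles. It injects into $E_\infty$, because multiplication by $\bar u_{5-i}$ maps it injectively to the top row, which no differential hits. By Step 1 and a comparison of dimensions, $E_\infty=\bigoplus_i R\bar u_i$ in large total degrees.

Rows $1,3,7,9$ are zero, and rows $0,2,8,10$ lie in $\bigoplus_iR\bar u_i$. So nonzero differentials run only between rows $4,5,6$. Also $d_3=0$, since $R$ is concentrated in even degrees. These three rows of $E_\infty$ are thus the cohomology of the complexes
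$$0\to R_j\otimes H^6(X)\xrightarrow{d_2}R_{j+1}\otimes H^5(X)\xrightarrow{d_2}R_{j+2}\otimes H^4(X)\to0,$$
where $R_j=H^{2j}(BT)$ has dimension $r_j=\binom{j+2}{2}$.

For large $j$, the cohomology groups of this complex have dimensions $br_j$, $0$ and $br_{j+2}$. Taking Euler characteristics gives
$$a\,(r_j-2r_{j+1}+r_{j+2})=0.$$
The second factor equals $1$, so $a=0$. ∎

## 4. Strata and codimension two

From now on $M$ is as in the Theorem, and $b=b_2(M)$. Coefficients are integers unless indicated otherwise. A *fixed point* is a point of $M^T$, which is nonempty by (A). Call a manifold *standard* if it has the integral cohomology ring of a sphere or a complex projective space.

At a fixed point $x$, the space $T_xM$ is a sum of five invariant planes. Their weights $\alpha_1,\dots,\alpha_5\in\widehat T$ are defined up to sign and may be zero. They generate $\widehat T$, since the action is effective.

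A *stratum* of a closed subgroup $H\subset T$ is a component of $M^H$ that contains a fixed point $x$. It is $T$-invariant and totally geodesic. Its tangent space at $x$ is the sum of the planes on which $H$ acts trivially, so its dimension is even. We use three facts repeatedly.

- If $H$ is finite cyclic, every component of $M^H$ is a stratum. Indeed, a generator preserves orientation, so the component has even dimension and (A) applies.
- A stratum of a subtorus is orientable, since its normal bundle has a complex structure. By (A) it is simply connected.
- If a stratum $N$ has dimension at least six, then $N\to M$ is 3-connected by (B1). So $N$ is simply connected, $H_2(N)\cong H_2(M)$, and $H_3(N)\to H_3(M)$ is onto.

The *support* at $x$ of an involution $\iota\in T$ is the set of indices of the planes on which $\iota$ acts as $-1$. Taking supports embeds $\{t\in T:t^2=1\}$ as a three-dimensional subspace $V_x\subset\mathbb F_2^5$. If the support of $\iota$ has $s$ elements, its stratum through $x$ has dimension $10-2s$.

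**Lemma 2.** *Let $P^n$ be simply connected and positively curved, with $n\ge6$ even and $b_2(P)\le1$. If $P$ has a totally geodesic submanifold of codimension two, then $P$ is standard.*

*Proof.* By (B1) the inclusion is $(n-3)$-connected. In particular the submanifold is orientable. Let $e$ be its Poincaré dual. By (C) and $H^1(P)=H^{n-1}(P)=0$, the odd cohomology vanishes, and multiplication by $e$ gives isomorphisms
$$H^2(P)\cong H^4(P)\cong\dots\cong H^{n-2}(P).$$
The group $H^2(P)$ is free. If it is zero, $P$ is a cohomology sphere. Otherwise let $z$ generate it. By Poincaré duality, $z^2e^{(n-4)/2}$ generates $H^n(P)$. Hence $e=\pm z$, and $P$ is a cohomology $\mathbb CP^{n/2}$. ∎

**Lemma 3.** *If $M$ has an eight-dimensional stratum $Q$, then $M$ is standard.*

*Proof.* Let $x\in Q$ be a fixed point, with the first plane normal to $Q$. Some subgroup $(\mathbb Z/2)^2\subset T$ acts trivially on that plane. Each of the other four indices lies in the supports of at most two of its three involutions. So one of these supports has at most two elements.

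The corresponding stratum $P$ has dimension $d\in\{6,8\}$ and is transverse to $Q$ at $x$. By (B2), $Q\cap P$ is a connected $(d-2)$-manifold and $H_{d-2}(Q\cap P)\to H_{d-2}(P)$ is onto. Thus $b=b_2(P)=b_{d-2}(P)\le1$, and Lemma 2 applies. ∎

**We may therefore assume from now on that there is no eight-dimensional stratum.**

**Lemma 4.** *If a six-dimensional stratum $N$ contains a four-dimensional stratum $F$, then $N$ is standard, $\chi(N)=2+2b$ and $\chi(F)=2+b$.*

*Proof.* The inclusion $F\to N$ is 3-connected, so $F$ is simply connected and $b_2(F)=b$.

Suppose $T$ acted trivially on $F$. At a point of $F$, two weights would vanish and the other three would form a basis of $\widehat T$. The common kernel of two of these three would then have an eight-dimensional stratum. So $T$ acts nontrivially on $F$, and $b\le1$ by (D). Now apply Lemma 2 to $N$. ∎

## 5. A standard six-dimensional stratum

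**Proposition 5.** *$M$ has a standard six-dimensional stratum, and $\chi(M)=2+4b$.*

*Proof.* Let $x$ be any fixed point. No support has exactly one element, so the five coordinate vectors have nonzero images in $\mathbb F_2^5/V_x\cong\mathbb F_2^2$. There are only three nonzero images available, so at least two pairs of coordinate vectors have equal images. Thus at least two involutions have two-element supports at $x$.

*Case 1: at some fixed point $x$, two distinct two-element supports overlap.* Let $\iota_1,\iota_2$ be the two involutions. Their product $\iota_3$ also has a two-element support. The strata $N_1,N_2,N_3$ of these involutions through $x$ have dimension six. They contain the four-dimensional stratum $F$ of $\langle\iota_1,\iota_2\rangle$ through $x$, so they are standard by Lemma 4. Their pairwise intersections are connected by (B2), and hence equal $F$.

At any fixed point $y$, the supports of $\iota_1,\iota_2,\iota_3$ have total size at most ten. So some $\iota_i$ has a stratum of dimension at least four through $y$. This stratum meets $N_i$ by (B2), and therefore equals $N_i$. Thus $M^T\subset N_1\cup N_2\cup N_3$. Inclusion–exclusion on the $T$-fixed sets, together with (E), gives
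$$\chi(M)=3(2+2b)-2(2+b)=2+4b.$$

*Case 2: at every fixed point, the two-element supports are disjoint.* At a given fixed point there are then exactly two of them, say $\{1,2\}$ and $\{3,4\}$. A third basis vector of $V_x$ can be chosen with support inside $\{1,3,5\}$. This support cannot have one or two elements, so it is $\{1,3,5\}$. Consequently the five weights are distinct and nonzero mod $2$. In particular, any two of them are linearly independent, and the fixed points are isolated.

For each weight $\alpha$ at $x$, the identity component of $\ker\alpha$ therefore has a two-dimensional stratum through $x$. This is a sphere which $T$ rotates through $\alpha$. We call it the *edge* of weight $\alpha$. It joins $x$ to exactly one other fixed point, and it lies in every stratum through $x$ that has $\alpha$ as a weight there.

Let $N_1,\dots,N_k$ be all the six-dimensional strata of involutions. Every fixed point lies in exactly two of them, so $k\ge2$.

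For $i\ne j$, (B2) shows that $L_{ij}=N_i\cap N_j$ is nonempty and that $L_{ij}\to N_i$ is 2-connected. Thus $L_{ij}$ is a fixed-point component of an orientation-preserving involution of $N_i$. It has even dimension, so it contains a fixed point by (A). The two supports at that point are disjoint. We conclude:
$$L_{ij}\text{ is an edge, and its class generates }H_2(N_i).\tag{2}$$
In particular $b\le1$. Each $L_{ij}$ contains two fixed points, so
$$\chi(N_i)=2(k-1),\qquad\chi(M)=k(k-1).\tag{3}$$
By Lemma 6 below, some $N_i$ is standard. Then $\chi(N_i)=2+2b$, so $k=b+2$. Since $b\in\{0,1\}$, we get $\chi(M)=(b+2)(b+1)=2+4b$. ∎

**Lemma 6.** *In Case 2, some $N_i$ is standard.*

*Proof.* Suppose not. By Lemma 4, no $N_i$ contains a four-dimensional stratum. Let $K_i$ be the kernel of the action on $N_i$, and let $\Lambda_i\subset\widehat T$ be the lattice of characters trivial on $K_i$.

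Take two of the three weights of $N_i$ at a fixed point. Their common kernel contains $K_i$. Its stratum through that point lies in $N_i$ and has dimension at least four, so it is all of $N_i$. The common kernel therefore equals $K_i$. By duality between closed subgroups of $T$ and sublattices of $\widehat T$,
$$\text{any two of the three weights of }N_i\text{ at a fixed point form a basis of }\Lambda_i.\tag{4}$$
In particular, each of the three weights is, up to sign, the sum or difference of the other two.

Put $N=N_1$, and let $x,x'$ be the fixed points of $L_{12}$. At $x$, write $\alpha,\beta,\beta'$ for the weights of $N$ and $\alpha,\gamma,\gamma'$ for those of $N_2$. These five weights generate $\widehat T$. So by (4), $\alpha,\beta,\gamma$ is a basis of $\widehat T$, and so is $\alpha,\beta',\gamma$.

*Step 1: $k=3$, and $N$ has the homology groups of $\mathbb CP^3$.* By (3),
$$2+2b-b_3(N)=2(k-1)\ge2.\tag{5}$$
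If $H_2(N)=0$, then (5) and Poincaré duality make $N$ a homology sphere, contrary to our assumption. So by (2) there are a prime $p$ and a class $w\in H^2_T(N;\mathbb F_p)$ with $\langle w,[L_{12}]\rangle\ne0$.

By (1), $w(x)-w(x')$ is a nonzero multiple of $\alpha$ mod $p$. It is therefore not a multiple of $\beta$ or of $\beta'$ mod $p$. By (1) again, $L_{12}$ is the only edge of $N$ joining $x$ to $x'$. Hence $N$ has further fixed points, and $k\ge3$.

Now (5) forces $k=3$, $b=1$ and $b_3(N)=0$. The group $H_2(N)$ is cyclic by (2), so it is $\mathbb Z$. Poincaré duality completes Step 1.

Let $y,y'$ be the fixed points of $L_{13}$, and let $\alpha'$ be its weight. Let $z\in H^2_T(N)$ extend a generator of $H^2(N)$. By (1) and (2),
$$z(x)-z(x')=\pm\alpha,\qquad z(y)-z(y')=\pm\alpha'.\tag{6}$$
The edges of weights $\beta,\beta'$ at $x$ end in $\{y,y'\}$.

*Step 2: these two edges end at the same point.* Suppose instead that they end at $y$ and $y'$ respectively. Then
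$$z(x)-z(y)=m\beta,\qquad z(x)-z(y')=m'\beta'$$
for integers $m,m'$, and so $\pm\alpha'=m\beta-m'\beta'$. Apply (4) at $x$, $y$ and $y'$. It shows that $\{\beta,\beta'\}$, $\{\alpha',\beta\}$ and $\{\alpha',\beta'\}$ are all bases of $\Lambda_1$. Hence $|m|=|m'|=1$. The class
$$\bigl(z-z(x')\bigr)\bigl(z-z(y)\bigr)\bigl(z-z(y')\bigr)$$
vanishes at $x',y,y'$ and equals $\pm\alpha\beta\beta'$ at $x$. So (H) gives $\langle z^3,[N]\rangle=\pm1$. Then $N$ is standard, contrary to our assumption.

*Step 3: the contradiction.* Say both edges end at $y$. Since $\beta$ and $\beta'$ are independent, (1) shows that
$$c(x)=c(y)\quad\text{for every }c\in H^2_T(N).\tag{7}$$
The same reasoning at $x'$ gives $z(x')\in\{z(y),z(y')\}$. As $z(x')\ne z(x)=z(y)$, we have $z(x')=z(y')$. By (6), $\alpha'=\pm\alpha$.

The identity component $S$ of $K_1$ is a circle, because $\Lambda_1$ has rank two. There is no eight-dimensional stratum, so $N$ is a component of $M^S$. Its normal bundle $\nu$ therefore has a $T$-invariant complex structure for which $S$ acts with positive weights. Choose the signs of $\gamma,\gamma'$ so that they are the complex weights of $\nu_x$, and let $\delta,\delta'$ be the complex weights of $\nu_y$.

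By (4), applied to $N_2$ at $x$ and to $N_3$ at $y$, we have $\alpha=\pm\gamma\pm\gamma'$ and $\alpha=\pm\delta\pm\delta'$. On $S$, the weight $\alpha$ is trivial and the other four are positive. Hence
$$\gamma-\gamma'=\pm\alpha,\qquad\delta-\delta'=\pm\alpha.$$
Applying (7) to the equivariant first Chern class of $\nu$ gives
$$\gamma+\gamma'=\delta+\delta'.$$
Thus $\{\gamma,\gamma'\}=\{\delta,\delta'\}$. By (4), $\Lambda_2=\Lambda_3$, and so $K_2=K_3$. Then $N_2$ and $N_3$ are distinct components of $M^{K_2}$. But they intersect in $L_{23}$, a contradiction. ∎

## 6. Proof of the Theorem

Let $N$ be a standard six-dimensional stratum, as provided by Proposition 5. Fix a prime $p$. We check the three assumptions of Proposition 1 for $X=M$.

*Assumption 1.* Since $N\to M$ is 3-connected, we have $H_2(M)\cong\mathbb Z^b$ with $b\le1$, and $H_3(M)=0$. Also $\chi(M)=2+4b$ by Proposition 5. The universal coefficient theorem gives the statements mod $p$.

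*Assumption 2.* If $b=0$, take $u_0=1$, and let $u_5$ be the equivariant Poincaré dual of a fixed point. If $b=1$, let $z\in H^2_T(M)$ extend a generator $\bar z$ of $H^2(M)$, and let $e\in H_T^4(M)$ be the equivariant Poincaré dual of $N$. Then $\int ez^3=\langle\bar z^3,[N]\rangle=\pm1$. So we can take $u_0,\dots,u_5$ to be the mod $p$ reductions of
$$1,\quad z,\quad e,\quad z^3,\quad ez^2,\quad ez^3.$$

*Assumption 3.* Let $C\subset T$ have order $p$, and let $F$ be a component of $M^C$. It is a stratum of dimension at most six. Consider its weights at a fixed point.

If they span $\widehat T\otimes\mathbb Q$, then $F$ has dimension six and its three weights are independent. The common kernel of two of them contains $C$ and has a four-dimensional stratum inside $F$. By Lemma 4, $F$ is standard, so $H^{\mathrm{odd}}(F;\mathbb F_p)=0$.

Otherwise some circle in $T$ fixes $F$ pointwise. Let $P\supset F$ be the stratum of this circle. It is simply connected and has dimension at most six. If $\dim P=6$, then $P\to M$ is 4-connected by (B1), so $H^3(P;\mathbb F_p)=0$. In every case, Poincaré duality gives $H^{\mathrm{odd}}(P;\mathbb F_p)=0$. By (E),
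$$\dim H^*(P^C;\mathbb F_p)\le\dim H^*(P;\mathbb F_p)=\chi(P)=\chi(P^C).$$
So $P^C$ has no odd cohomology mod $p$, and neither does its component $F$.

Proposition 1 now shows that, for every prime $p$, the mod $p$ Betti numbers of $M$ are those of $S^{10}$ if $b=0$, and those of $\mathbb CP^5$ if $b=1$. Hence $H^*(M)$ is torsion-free with these ranks. If $b=0$, then $M$ is standard.

If $b=1$, then $\bar z^2$ and $\bar z^3$ restrict to generators of $H^4(N)$ and $H^6(N)$. They therefore generate $H^4(M)\cong\mathbb Z$ and $H^6(M)\cong\mathbb Z$. By Poincaré duality $\bar z^5$ generates $H^{10}(M)$, and so $\bar z^4$ generates $H^8(M)$. Thus $H^*(M)=\mathbb Z[\bar z]/(\bar z^6)$.

Together with Lemma 3, this proves that $M$ is standard in all cases. Finally, take a degree-one map $M\to S^{10}$ if $b=0$, and a map $M\to\mathbb CP^5\subset\mathbb CP^\infty$ classifying a generator of $H^2(M)$ if $b=1$. This map induces an isomorphism on integral homology. By Whitehead's theorem it is a homotopy equivalence. ∎
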